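# The step-size threshold for simulating metastable diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare a diffusion with noise intensity $\varepsilon$ and its Euler–Maruyama scheme with step $h$ over an infinite time horizon. The drift need not be a gradient, and the noise may be multiplicative. For a class of drifts containing all Morse–Smale fields, the invariant density has pointwise *relative* error $O(h/\varepsilon)$. Mean transition times and exit laws have relative error $O(\sqrt{h/\varepsilon})$. Thus $h=o(\varepsilon)$ preserves both the exponential rates and the prefactors of metastability. A matching lower bound for the density holds whenever there is a linearly stable equilibrium. For an arbitrary smooth drift, a step size polynomial in $\varepsilon$ still suffices. We also prove first-order convergence of the discrete quasi-potential.

## 1. Introduction and results

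Let $b$ and $\sigma$ be smooth on $\mathbb T=\mathbb R^d/\mathbb Z^d$, with $a=\sigma\sigma^\top>0$. Consider
$$
dX_t=b(X_t)\,dt+\sqrt\varepsilon\,\sigma(X_t)\,dW_t,\qquad
Y_{n+1}=Y_n+hb(Y_n)+\sqrt{\varepsilon h}\,\sigma(Y_n)\xi_n,
$$
where the $\xi_n$ are independent standard Gaussian vectors. Transitions between attractors take times of order $e^{C/\varepsilon}$, and the invariant density takes values of order $e^{-C/\varepsilon}$. We ask how small $h$ must be for the scheme to reproduce these quantities.

### Previous results

On a fixed time interval, Jin [1] proved that the discrete and continuous Freidlin–Wentzell minimum actions differ by $O(h)$, improving the $O(\sqrt h)$ bound of Hong, Jin and Sheng [2]. Jin observed that the exponential factor in a fixed-time transition probability is then preserved if $h=o(\varepsilon)$. This does not control the probabilities themselves, or any long-time quantity. For the infinite-horizon variational problem, there are $\Gamma$-convergence results for finite elements [3], and error estimates for a spectral method that are local in the nonlinear case [4].

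At fixed $\varepsilon$, the error is $O(h)$ for ergodic averages [5, 6] and $O(\sqrt h)$ for exit problems [7]. These are absolute errors. Their constants involve solutions of Poisson equations, which are exponentially large in the metastable regime. For gradient drifts, the entropy and Rényi bounds of [8, 9] involve log-Sobolev or Poincaré constants, which are also exponentially large. Relative perturbation bounds that avoid mixing times are known for finite Markov chains [10, 11].

To my knowledge, no earlier result shows that a step size polynomial in $\varepsilon$ gives asymptotically correct transition times, or pointwise correct invariant densities, for metastable diffusions in general dimension.

### Setting

We treat two problems together.

**(S) The stationary problem.** Here $\Omega=\mathbb T$, and $m=\pi$ and $m_h=\pi_h$ are the invariant probability measures of $X$ and $Y$. We identify measures with their densities.

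**(E) The exit problem.** Here $\Omega\subset\mathbb T$ is open and connected, with smooth nonempty boundary. Both processes start at a point $x$ of a fixed compact set $\Omega_0\subset\Omega$. Put $\tau=\inf\{t:X_t\notin\Omega\}$ and $N=\min\{n:Y_n\notin\Omega\}$, and let
$$
m(f)=\mathbb E\int_0^\tau f(X_t)\,dt,\qquad m_h(f)=h\,\mathbb E\sum_{n<N}f(Y_n).
$$
By scaling and extending the coefficients, (E) includes every bounded smooth domain of $\mathbb R^d$.

The sharp rates use the following hypothesis.

**(H)** There is a finite, possibly empty, union $\Lambda\subset\Omega$ of equilibria and periodic orbits of $b$. Each of these periodic orbits has $1$ as an algebraically simple Floquet multiplier. With $\rho=\min(1,\operatorname{dist}(\cdot,\Lambda))$, some smooth function $\Gamma$ satisfies
$$
\nabla\Gamma=0\ \text{ on }\Lambda,\qquad b\cdot\nabla\Gamma\le-\rho^2\ \text{ on }\overline\Omega .
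$$

Hypothesis (H) holds for gradients of Morse functions and, by Meyer's theorem on energy functions [12], for all Morse–Smale fields. In (E) one needs $\partial\Omega$ to avoid the equilibria and closed orbits. We assume nothing about uniqueness of optimal paths or smoothness of the quasi-potential.

Define $\eta$ as follows.

| | under (H) | for arbitrary smooth $b$ |
|---|---|---|
| (S) | $h/\varepsilon$ | $h/\varepsilon^{d}$ |
| (E) | $(h/\varepsilon)^{1/2}$ | $(h/\varepsilon^{2d-1})^{1/2}$ |

Call a smooth function $f>0$ *tame* if $\varepsilon^k|\nabla^kf|\le A_kf$ for all $k$, with constants $A_k$ independent of $\varepsilon$. Examples are $f=1$ and $f=e^{-\Phi/\varepsilon}$ with $\Phi$ smooth.

**Theorem 1.** There are $\varepsilon_0,c,C>0$, depending only on $b,\sigma,\Omega,\Omega_0$ and $(A_k)$, such that the following holds whenever $\varepsilon\le\varepsilon_0$ and $\eta\le c$.

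(a) In case (S),
$$\sup_{y\in\mathbb T}\Big|\frac{\pi_h(y)}{\pi(y)}-1\Big|\le C\eta .$$

(b) In case (E), for every tame $f$ and every component $A$ of $\mathbb T\setminus\Omega$,
$$
\Big|\frac{m_h(f)}{m(f)}-1\Big|\le C\eta,\qquad
\Big|\frac{\mathbb E[f(Y_N);\,Y_N\in A]}{\mathbb E[f(X_\tau);\,X_\tau\in A]}-1\Big|\le C\eta .
$$

The choice $f=1$ gives mean transition times and committor probabilities. In particular, under (H) and $h=o(\varepsilon)$, any Eyring–Kramers formula for $\mathbb E\tau$ holds for $h\,\mathbb EN$ with the same prefactor. The comparison also applies when no such formula is known. The square root in (b) comes from overshooting the boundary, and it already occurs for a one-dimensional random walk [13].

**Theorem 2.** Suppose that $b$ has a linearly stable equilibrium. There are $c,\varepsilon_0,h_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $h\le h_0$,
$$\sup|\pi_h/\pi-1|\ge c\min(1,h/\varepsilon).$$

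Hence, if (H) also holds and $h\le h_0$, then **$\pi_h/\pi\to1$ uniformly as $\varepsilon\to0$ if and only if $h=o(\varepsilon)$.**

Finally, write $|v|_z^2=v\cdot a(z)^{-1}v$ and define the continuous and discrete quasi-potentials
$$
V(x,y)=\inf\frac12\int_0^T|\dot\phi-b(\phi)|_\phi^2\,dt,\qquad
V_h(x,y)=\inf\frac h2\sum_n\Big|\frac{x_{n+1}-x_n}h-b(x_n)\Big|_{x_n}^2 .
$$
The infima run over paths of *any* duration from $x$ to $y$, lifted to $\mathbb R^d$.

**Theorem 3.** If (H) holds on $\mathbb T$, then $\sup_{x,y}|V_h(x,y)-V(x,y)|\le Ch$ for small $h$.

The constants depend on the dimension. We do not claim that the exponents for arbitrary $b$ are optimal.

### Method

As in [6], we test the scheme against the solution $g$ of a Poisson equation. Although $g$ is exponentially large, we show that it lies within $O(1/\varepsilon)$ of a finite set of constants in $L^1(m)$. This gives sharp $L^1(m)$ bounds on its derivatives without a spectral gap. The discretization error is an integral against $m_h$ rather than $m$, and a bootstrap removes this difference.

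## 2. Local estimates

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\varepsilon$, $h$ and $x$. In Sections 2–5, $\varepsilon$ and $h/\varepsilon$ are small. When (H) is not assumed, we put $\rho=1$.

Let $Q$ be the transition operator of $Y$, and set
$$L=b\cdot\nabla+\tfrac\varepsilon2\,a:\nabla^2,\qquad L_h=(Q-I)/h .$$
In (E), let $\omega$ be the law of $X_\tau$. Let $\ell$ be the signed distance to $\partial\Omega$, positive inside. Dynkin's formula reads
$$
m(Lv)=\omega(v)-v(x),\qquad m_h(L_hv)=\mathbb Ev(Y_N)-v(x). \tag{1}
$$
In (S), both right-hand sides are zero, and all boundary terms below are absent.

Fix $f$, tame on $\overline\Omega$, with $m(f)=1$.

- In (S), solve $Lg=1-f$ with $\pi(g)=0$, and put $\tilde f=f+1$.
- In (E), solve $Lg=-f$ in $\Omega$ with $g|_{\partial\Omega}=0$, and put $\tilde f=f$. Then $g\ge0$ and $g(x)=1$.

In both cases $\varepsilon^k|\nabla^kLg|\lesssim\tilde f$ and $m(\tilde f)\le2$.

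Take a maximal $\varepsilon$-separated set $\{y_i\}\subset\overline\Omega$, and let $B_i=B(y_i,\varepsilon)$. Call $i$ *interior* if $3B_i\subset\Omega$, and *boundary* otherwise.

After dilating space by $1/\varepsilon$, the operator $\varepsilon L$ is uniformly elliptic, and its coefficients and the boundary are uniformly smooth. The classical Harnack, Hopf, Schauder and Gaussian estimates [14, 15] therefore give the following facts.

**(F1) The measure $m$.** For some $K_0$ and all $y,z\in\overline\Omega$,
$$m(B(y,\varepsilon))\le e^{K_0(1+|y-z|/\varepsilon)}\,m(B(z,\varepsilon)).$$
For interior $i$, we have $\inf_{2B_i}m\gtrsim\varepsilon^{-d}m(B_i)$. For boundary $i$, we have $m\asymp\varepsilon^{-d-1}m(B_i)\,\ell$ on $10B_i\cap\Omega$, and hence $m(B_i)\asymp\varepsilon\,\omega(5B_i)$. In (E), $m(B(x,\varepsilon))\gtrsim\varepsilon$ and $m(\Omega)\gtrsim1$.

Indeed, $L^*m=0$ away from the pole $x$, and near the pole the weak Harnack inequality for supersolutions applies. The first inequality follows by chaining balls. Also, $m$ vanishes on $\partial\Omega$, and $\omega$ is its outward flux.

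**(F2) Interior derivatives.** For interior $i$,
$$
\sup_{B_i}\varepsilon^{k-1}|\nabla^kg|\lesssim \operatorname{avg}_{2B_i}|\nabla g|+\tilde f(y_i),\qquad 1\le k\le5, \tag{2}
$$
$$
\sup_{B_i}\varepsilon^{k-1}|\nabla^kg|\lesssim\varepsilon\operatorname{avg}_{2B_i}\big(|\nabla g|+|\nabla^2g|\big)+\tilde f(y_i),\qquad 2\le k\le5. \tag{3}
$$
For (2), apply interior estimates and Poincaré's inequality to $g$ minus its mean. For (3), do the same for $\nabla g$ minus its mean, using the differentiated system
$$
L\partial_jg+\partial_jb\cdot\nabla g+\tfrac\varepsilon2\,\partial_ja:\nabla^2g=\partial_jLg. \tag{4}
$$
In (E) we have $\varepsilon f(x)\lesssim m(f)=1$, so Harnack's inequality also gives $|\nabla g(x)|\lesssim1/\varepsilon$.

**(F3) Boundary derivatives.** For each boundary $i$ there is $u_i>0$ such that, on $10B_i\cap\Omega$,
$$g\asymp u_i\ell,\qquad \varepsilon^{k-1}|\nabla^kg|\lesssim u_i\quad(0\le k\le5).$$
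To see this, split $g$ locally into the solution of a Dirichlet problem with source $f$, which is comparable to $f(y_i)\ell$, and a nonnegative $L$-harmonic function.

Using higher-order reflection and a cutoff, extend $g$ to a $C^5$ function supported in $\{\ell\ge-\varepsilon\}$, with the same derivative bounds on $5B_i$. By (F1),
$$
\beta:=\sum_{i\text{ boundary}}m(B_i)u_i\asymp\varepsilon\,\omega(|\nabla g|). \tag{5}
$$

**(F4) Crude bounds.** We have $m(B_i)\ge e^{-C/\varepsilon}$ and $m(\Omega)+\|g\|_{C^1}\le e^{C/\varepsilon}$.

The first bound follows from (F1), and it implies $f\le e^{C/\varepsilon}$ on $\overline\Omega$. Chaining Gaussian lower bounds shows that the time-one transition density on $\mathbb T$ is at least $e^{-C/\varepsilon}$. This bounds the mixing time and the mean exit time by $e^{C/\varepsilon}$, and the second bound follows.

## 3. Weighted estimates for the Poisson equation

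Define
$$
\mathcal E=(\rho+\varepsilon)|\nabla g|+\sum_{k=2}^4\varepsilon^{k-1}|\nabla^kg|+\sum_{k=0}^3\varepsilon^{k-1}|\nabla^kLg|,
\qquad S=\sum_{i\text{ interior}}m(B_i)\sup_{B_i}\mathcal E .
$$

**Proposition 4.** Under (H), $S\lesssim\varepsilon^{-1}$ and $\beta\lesssim1$. For arbitrary $b$, $S\lesssim\varepsilon^{-d}$ and $\beta\lesssim\varepsilon^{1-d}$.

### Step 1. Energy on level sets

For every continuous integrable function $\theta\ge0$ on $\mathbb R$,
$$
\varepsilon\, m\big(\theta(g)|\nabla g|^2\big)\lesssim\|\theta\|_{L^1}. \tag{6}
$$
Indeed, let $\Psi''=\theta$ with $\Psi(0)=\Psi'(0)=0$. Then $\Psi\ge0$, so (1) gives $m(L\Psi(g))\le0$. Now use
$$L\Psi(g)=\Psi'(g)Lg+\tfrac\varepsilon2\theta(g)\,a\nabla g\cdot\nabla g,$$
together with $|\Psi'|\le\|\theta\|_{L^1}$ and $m(|Lg|)\le2$.

### Step 2. Arbitrary drifts

We use the truncation argument of Boccardo and Gallouët [16]. For interior $i$, define $G(z)=\varepsilon^{-1}m(B_i)\,g(y_i+\varepsilon z)$ on $B(0,2)$, and subtract a median of $G$. By (6) and (F1),
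$$\int_{|G|\le k}|\nabla G|^2\lesssim k .$$
Apply the Sobolev–Poincaré inequality, with an exponent $q>2$, to the truncation of $G$ at $\pm k$. It gives $|\{|G|\ge k\}|\lesssim k^{-q/2}$. By Cauchy–Schwarz,
$$\int_{k<|G|\le2k}|\nabla G|\lesssim k^{1/2-q/4}.$$
Summing over dyadic $k\ge1$ gives $\int|\nabla G|\lesssim1$, that is, $m(B_i)\operatorname{avg}_{2B_i}|\nabla g|\lesssim1$.

For boundary $i$, fix a small constant $c$. By (F3), $g$ increases by at least a multiple of $u_i\varepsilon$ along each normal between $\ell=c\varepsilon$ and $\ell=\varepsilon$. On this region $0\le g\lesssim u_i\varepsilon$. So (6) and (F1) give $\varepsilon\, m(B_i)u_i^2\lesssim u_i\varepsilon$, that is, $m(B_i)u_i\lesssim1$.

There are $O(\varepsilon^{-d})$ interior balls and $O(\varepsilon^{1-d})$ boundary balls. With (2), this proves the second assertion of the proposition. For the rest of this section we assume (H).

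### Step 3. The solution is close to finitely many constants

Let $\Lambda_1,\dots,\Lambda_p$ be the components of $\Lambda$. Put $\delta=1/m(\Omega)\lesssim1$ and $c_0=0$. Numbers $c_1,\dots,c_p$ will be chosen below. Let $\Delta$ be the mollification at scale $\delta$ of $t\mapsto\delta+\min_j|t-c_j|$. Then
$$\delta\le\Delta\asymp\delta+\min_j|\cdot-c_j|,\qquad|\Delta'|\le1,\qquad\|\Delta''\|_{L^1}\lesssim1 .$$
Set $D=\Delta(g)$. By (F4), the integral of $1/\Delta$ over the range of $g$ is $O(1/\varepsilon)$. Applying (6) to $1/\Delta$, cut off outside this range, and to $|\Delta''|$, we get
$$
m\big(|\nabla g|^2/D\big)\lesssim\varepsilon^{-2},\qquad m(|LD|)\lesssim1. \tag{7}
$$
We claim that, for suitable $c_j$,
$$
m(D)\lesssim\varepsilon^{-1},\qquad m(\rho^2D)\lesssim1. \tag{8}
$$

By (1), $m(L(\Gamma D))=O(1)$. Moreover $L\Gamma\le-\rho^2+C\varepsilon$ and $|\nabla\Gamma|\lesssim\rho$. The product rule and (7) therefore give
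$$
m(\rho^2D)\lesssim1+\varepsilon m(D)+\varepsilon m(\rho|\nabla g|)\lesssim1+\varepsilon m(D)+m(\rho^2D)^{1/2}.
$$
Thus $m(\rho^2D)\le C_1(1+\varepsilon m(D))$, where $C_1$ does not depend on the $c_j$. With $r=\sqrt{2C_1\varepsilon}$, Markov's inequality yields
$$
m(D)\le2\,m(D;\,\rho\le r)+1/\varepsilon. \tag{9}
$$

Fix $j\ge1$. Let $\gamma(t)$ be the orbit $\Lambda_j$, with period $T$; for an equilibrium take $T=1$. Write $\mathcal T(r)$ for the $r$-neighbourhood of $\Lambda_j$, and put $B^t=B(\gamma(t),2r)$.

*A Poincaré inequality along the flow.* Let $\psi_r$ be a fixed smooth probability density rescaled to $B(0,r)$. Define
$$c(t)=\int g(y)\psi_r(y-\gamma(t))\,dy,\qquad c_j=c(0).$$
Then $c'(t)=\int\psi_r(y-\gamma(t))\,b(\gamma(t))\cdot\nabla g(y)\,dy$. On $B^t$ we have
$$b(\gamma(t))\cdot\nabla g=Lg-\tfrac\varepsilon2a:\nabla^2g+O(r|\nabla g|).$$
Integrate the second-order term by parts, and also apply the usual Poincaré inequality on $B^t$. Since $r\asymp\sqrt\varepsilon$, this gives
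$$
|c'(t)|+\operatorname{avg}_{B^t}|g-c(t)|\lesssim\operatorname{avg}_{B^t}\big(\sqrt\varepsilon|\nabla g|+|Lg|\big).
$$
For a periodic orbit, the function $\int_0^T1_{B^t}\,dt$ is $\lesssim r$ everywhere and $\gtrsim r$ on $\mathcal T(r)$. For an equilibrium it equals $1_{B^0}$. In both cases, integration in $t$ gives
$$
\int_{\mathcal T(r)}|g-c_j|\,dy\lesssim\int_{\mathcal T(2r)}\big(\sqrt\varepsilon|\nabla g|+|Lg|\big)\,dy. \tag{10}
$$

*A Harnack inequality on the tube.* In (E), let $p_t$ be the density of the killed diffusion, and put $m'=\int_1^\infty p_t\,dt$. In (S), put $p_t=m'=\pi$.

The function $(s,z)\mapsto p_{t+s}(\gamma(t_0+s)+rz)$ solves a uniformly parabolic equation with bounded coefficients on $|z|\le3$, because $(b(\gamma+rz)-b(\gamma))/r$ is bounded. Given $y,y'\in\mathcal T(2r)$, choose $t_0$ and $s\in[T,2T]$ with $y\in B^{t_0}$ and $y'\in B^{t_0+s}$. The parabolic Harnack inequality gives $p_t(y)\lesssim p_{t+s}(y')$ for $t\ge1$. Hence
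$$\sup_{\mathcal T(2r)}m'\lesssim\inf_{\mathcal T(2r)}m .$$
In (E) we also have $(m-m')(D)\lesssim1$, because $D\lesssim\delta+g$ and $\int p_tg\le g(x)=1$.

Combining these facts with (10) and (7),
$$
m(D;\mathcal T(r))\lesssim1+\sqrt\varepsilon\,m(|\nabla g|)\lesssim1+(m(D)/\varepsilon)^{1/2}.
$$
Summing over $j$ and inserting the result in (9) proves (8). By Cauchy–Schwarz, (7) and (8) imply
$$
m\big((\rho+\sqrt\varepsilon)|\nabla g|\big)\lesssim\varepsilon^{-1}. \tag{11}
$$

### Step 4. The boundary term

We use a Rellich-type identity. Let $\nu$ be a smooth vector field that equals $\nabla\ell$ near $\partial\Omega$ and vanishes near $\Lambda\cup\Omega_0$. Then (1) gives $\omega(|\nabla g|)=m(L(\nu\cdot\nabla g))$. By (4),
$$|L(\nu\cdot\nabla g)|\lesssim f/\varepsilon+1_{\operatorname{supp}\nu}\big(|\nabla g|+\varepsilon|\nabla^2g|\big).$$
Near $\operatorname{supp}\nu$ we have $\rho\gtrsim1$. Summing over the balls, and using (2), (F3), (5) and (11), we get
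$$\beta/\varepsilon\lesssim1/\varepsilon+m(\rho|\nabla g|)+\beta\lesssim1/\varepsilon+\beta .$$
Hence $\beta\lesssim1$ for small $\varepsilon$.

### Step 5. Second derivatives

We show that $J:=\varepsilon\,m(|\nabla^2g|)\lesssim1/\varepsilon$. Let $Z=(D,\varepsilon\nabla g)\in\mathbb R^{1+d}$, and let $P$ be the orthogonal projection onto $Z^\perp$. Put
$$\Theta(t)=t+\varepsilon t\log(t/\delta).$$
Then $\Theta''(t)=\varepsilon/t$. By (F4), $1\le\Theta'\lesssim1$ and $\Theta(t)\asymp t$ on the range of $|Z|$. The chain rule gives
$$
L\Theta(|Z|)\ge c\varepsilon\,\frac{|P\nabla Z|^2+\varepsilon|\nabla Z|^2}{|Z|}-C\,\frac{|Z\cdot LZ|}{|Z|}.
$$
By (4),
$$\frac{|Z\cdot LZ|}{|Z|}\lesssim|LD|+\tilde f+\frac{\varepsilon^2|\nabla g|^2}{D}+\varepsilon^2|\nabla^2g| .$$
By (7), the integral of this against $m$ is $O(1+\varepsilon J)$. By (1) and (5), $m(L\Theta(|Z|))\le C(\delta+\beta)\lesssim1$. Writing $J_1=J+1/\varepsilon$, we conclude that
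$$
m\big(|P\nabla Z|^2/|Z|\big)\lesssim J_1,\qquad m\big(|\nabla Z|^2/|Z|\big)\lesssim J_1/\varepsilon. \tag{12}
$$

First consider the set $\{\varepsilon|\nabla g|\le D\}$, where $|Z|\asymp D$. The linear map $(v_0,v')\mapsto v'-v_0\,\varepsilon\nabla g/D$ has norm at most $\sqrt2$ and annihilates $Z$. Applying it to $\partial_jZ$ gives
$$\varepsilon|\nabla^2g|\lesssim|P\nabla Z|+\varepsilon|\nabla g|^2/D .$$
By (12), (8) and (7), this set contributes $O\big((J_1/\varepsilon)^{1/2}+1/\varepsilon\big)$ to $J$.

On the complement, $|Z|\le2\varepsilon^2|\nabla g|^2/D$, so the integral of $|Z|$ there is $O(1)$ by (7). Since $\varepsilon|\nabla^2g|\le|\nabla Z|$, the second bound in (12) shows that the complement contributes $O\big((J_1/\varepsilon)^{1/2}\big)$.

Thus $J_1\lesssim1/\varepsilon+(J_1/\varepsilon)^{1/2}$, and so $J\lesssim1/\varepsilon$. Finally, (2), (3), (F1) and (11) give
$$S\lesssim m\big((\rho+\varepsilon)|\nabla g|\big)+J+m(\tilde f)/\varepsilon\lesssim1/\varepsilon .$$
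This proves Proposition 4. ∎

## 4. Consistency and overshoot

Fix $K>K_0+A_1$, where $A_1$ is the constant in the statement of Theorem 1. For $\varphi\ge0$ and $y\in\mathbb T$, define
$$
\varphi^\sharp(z)=\sup_{z'}\varphi(z')e^{-K|z-z'|/\varepsilon},\qquad
e_y(z)=\sum_{n\in\mathbb Z^d}\exp\Big(-K\sqrt{1+|z-y+n|^2/\varepsilon^2}\Big).
$$
The functions $e_y$ are uniformly tame, and $e_y(z)\asymp e^{-K|z-y|/\varepsilon}$. By (F1),
$$
m(e_{y_i})\lesssim m(B_i),\qquad\text{and in (E)}\quad e_{y_i}(x)\lesssim m(B_i)/\varepsilon. \tag{13}
$$

### A corrector

Put $F=\frac12(Db)b$ and $[b,w]=(Dw)b-(Db)w$, where $Db$ and $Dw$ are Jacobian matrices. There are a smooth vector field $w$ and a smooth function $\alpha$, compactly supported in $\Omega$, such that
$$
[b,w]=F+\alpha b+O(\rho). \tag{14}
$$
Without (H), take $w=0$ and $\alpha=0$.

Under (H), it suffices to obtain equality on $\Lambda$. At an equilibrium $F=0$, so we take $w=0$ nearby. On a periodic orbit $\gamma$ we need a periodic solution of
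$$\dot w-Db(\gamma)w=F(\gamma)+\alpha b(\gamma).$$
Let $\mathcal M$ be the monodromy matrix. For constant $\alpha$, periodicity means that $(I-\mathcal M)w(0)-\alpha Tb(\gamma(0))$ equals a prescribed vector. This is solvable, because simplicity of the multiplier $1$ gives $\mathbb R^d=\operatorname{ran}(I-\mathcal M)\oplus\mathbb R\,b(\gamma(0))$.

**Lemma 5.** Let $g\in C^5(\mathbb T)$, define $\mathcal E$ as in Section 3, and put $G=g+hw\cdot\nabla g$. If $h\le\varepsilon$, then
$$|L_hG-Lg|\lesssim h\,\mathcal E^\sharp .$$

*Proof.* Let $Y^t=z+tb(z)+\sqrt\varepsilon\sigma(z)W_t$ for $t\le h$. Gaussian tails give
$$\mathbb E\big[|Y^t-z|^k\varphi(Y^t)\big]\lesssim(\varepsilon h)^{k/2}\varphi^\sharp(z).$$
By Itô's formula,
$$\mathbb Ev(Y^t)=v(z)+O(h)\big(|\nabla v|+\varepsilon|\nabla^2v|\big)^\sharp(z).$$
For a smooth coefficient $c$, Taylor expansion of $c$ and Gaussian integration by parts give
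$$\mathbb E\big[(c(Y^t)-c(z))v(Y^t)\big]=t\,(b\cdot\nabla c)(z)\,\mathbb Ev(Y^t)+O(\varepsilon h)\big(|v|+|\nabla v|\big)^\sharp(z).$$
Insert these two estimates into the identity
$$
L_hG(z)=\frac1h\int_0^h\mathbb E\Big[LG+(b(z)-b)\cdot\nabla G+\frac\varepsilon2(a(z)-a):\nabla^2G\Big](Y^t)\,dt .
$$
The result is
$$
L_hG=LG-hF\cdot\nabla G+O(h)\big(\varepsilon|\nabla G|+\varepsilon|\nabla^2G|+\varepsilon^2|\nabla^3G|+|\nabla LG|+\varepsilon|\nabla^2LG|\big)^\sharp .
$$
Next,
$$LG=Lg+h\,w\cdot\nabla Lg+h[b,w]\cdot\nabla g+h\varepsilon\,\mathcal Dg,$$
where $\mathcal D$ is a fixed smooth second-order operator with no zeroth-order term. Using $h\le\varepsilon$, we obtain
$$L_hG=Lg+h\big([b,w]-F\big)\cdot\nabla g+O(h)\,\mathcal E^\sharp .$$
By (14) and the identity $b\cdot\nabla g=Lg-\frac\varepsilon2a:\nabla^2g$, the middle term is $O(h\mathcal E)$. ∎

**Lemma 6.** In (E), let $s=\sqrt{\varepsilon h}$ and $e=e_y$. Then
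$$\mathbb E\big[|\ell(Y_N)|\,e(Y_N)\big]\lesssim s\big(e(x)+m_h(e)/\varepsilon\big).$$

*Proof.* Let $k=e\cdot\min(\exp(-\ell/s),R)$, where $R>1$ is a constant chosen below. A step from $z\in\Omega$ that leaves $\Omega$ has length at least $\ell(z)$, and its overshoot is at most its length. Gaussian tails therefore give
$$Q\big(|\ell|\,e\,1_{\Omega^c}\big)\lesssim sk\quad\text{on }\Omega .$$
So it suffices to bound $\mathbb E\sum_{n<N}k(Y_n)$.

Fix a small $\ell_0>0$ such that $\ell$ is smooth on $\{|\ell|\le2\ell_0\}$. For $0<\ell(z)\le\ell_0$,
$$
\frac{Qk(z)}{k(z)}\ge\mathbb E_z\Big[\frac{e(Y_1)}{e(z)}\min\Big(\exp\frac{\ell(z)-\ell(Y_1)}s,\,R\Big)\Big].
$$
As $h/\varepsilon\to0$, the right side converges uniformly to
$$\mathbb E\min\big(\exp(-\nabla\ell(z)\cdot\sigma(z)\xi_0),R\big).$$
By ellipticity, this is at least $1+2c$ for some $c>0$, once $R$ is large. For $\ell(z)>\ell_0$ we have $k\le \exp(-\ell_0/s)\,e\lesssim he$.

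Thus $ck\le Qk-k+Che$ throughout $\Omega$. Summing along the chain gives
$$\mathbb E\sum_{n<N}k(Y_n)\lesssim\mathbb E\,e(Y_N)+m_h(e).$$
Finally, $|L_he|\lesssim e/\varepsilon$, so (1) gives $\mathbb E\,e(Y_N)\le e(x)+Cm_h(e)/\varepsilon$. ∎

## 5. Proof of Theorem 1

### The bootstrap

Let
$$M=\sup_y\frac{m_h(e_y)}{m(e_y)} .$$
This is finite: in (E), the chain exits at each step with probability bounded below, so $m_h$ is a finite measure.

The interior balls $B_i$ and the enlarged boundary balls $5B_i$ cover the support of $\mathcal E$. On the latter, $\mathcal E\lesssim u_i/\varepsilon$. Therefore
$$\mathcal E^\sharp\lesssim\sum_{\text{interior}}\Big(\sup_{B_i}\mathcal E\Big)e_{y_i}+\varepsilon^{-1}\sum_{\text{boundary}}u_ie_{y_i},$$
and (13) gives $m_h(\mathcal E^\sharp)\lesssim M(S+\beta/\varepsilon)$.

In (E), $G(x)=1+O(h/\varepsilon)$ by (F2). Outside $\Omega$ we have $|G|=|g|\lesssim\sum u_i|\ell|\,e_{y_i}$. Lemma 6 and (13) then give
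$$|\mathbb E\,G(Y_N)|\lesssim(1+M)\,\beta\sqrt{h/\varepsilon}.$$

Now apply the second identity in (1) to $G$, and use Lemma 5 and Proposition 4. In both (S) and (E),
$$
|m_h(f)-1|\lesssim(1+M)\big(hS+h/\varepsilon+\beta\sqrt{h/\varepsilon}\big)\lesssim(1+M)\eta .
$$
Taking $f=e_y/m(e_y)$ gives $M\le1+C(1+M)\eta$. Hence $M\le2$ for small $\eta$. Consequently, for every $f$ that is tame on $\overline\Omega$,
$$
|m_h(f)-m(f)|\lesssim\eta\,m(f), \tag{15}
$$
with a constant depending on the tameness constants of $f$. This is the first assertion of (b).

### Exit laws

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\varphi=f\chi(\ell/\varepsilon)$ on the $\varepsilon$-neighbourhood of $A$, and $\varphi=0$ elsewhere. By (1), the two expectations in (b) equal $m_h(L_h\varphi)$ and $m(L\varphi)=\omega(\varphi)$.

The function
$$\psi=\varepsilon^{-1}\sum_{3B_i\cap A\ne\emptyset}f(y_i)\,e_{y_i}$$
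is tame, and $m(\psi)\lesssim\omega(\varphi)$ by (13) and (F1). On $\overline\Omega$ we have $\varepsilon^k|\nabla^kL\varphi|\lesssim\psi$. So $L\varphi+C\psi$ is tame there for large $C$.

Apply Lemma 5 to $\varphi$, with $w=0$ and $\rho=1$. Since $K>A_1$, it gives $|L_h\varphi-L\varphi|\lesssim(h/\varepsilon)\psi$ on $\Omega$. Applying (15) to $\psi$ and to $L\varphi+C\psi$, we obtain
$$|m_h(L_h\varphi)-m(L\varphi)|\lesssim\eta\,m(\psi)\lesssim\eta\,\omega(\varphi).$$
This completes the proof of (b).

### Pointwise densities

We use the following theorem of Gobet and Labart [17]. Consider a uniformly elliptic diffusion on $\mathbb R^d$ with bounded smooth coefficients having bounded derivatives. At a time $T\in[1,2]$, its transition density and that of its $n$-step Euler scheme differ by at most $Cn^{-1}e^{-c|z-z'|^2}$. The constants depend only on $d$, the ellipticity, and the bounds on the coefficients and their derivatives.

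Apply this after dilating space and time by $1/\varepsilon$, with $n=\lceil\varepsilon/h\rceil$, and then periodize. Let $q(z,y)$ and $p(z,y)$ be the transition densities of $Y_n$ and $X_{nh}$. Then
$$|q(z,y)-p(z,y)|\lesssim(h/\varepsilon)\,\varepsilon^{-d}e_y(z).$$
By the Gaussian bounds on derivatives of $p$ [15], the function $\varepsilon^dp(\cdot,y)+e_y$ is uniformly tame. Stationarity gives $\pi_h(y)=\pi_h(q(\cdot,y))$ and $\pi(y)=\pi(p(\cdot,y))$. So (15) and (F1) yield
$$|\pi_h(y)-\pi(y)|\lesssim\eta\big(\pi(y)+\varepsilon^{-d}\pi(e_y)\big)\lesssim\eta\,\pi(y).$$
This proves (a). ∎

## 6. Proof of Theorem 2

Here $h$ and $\varepsilon$ are small, but $h/\varepsilon$ is arbitrary. On a small ball $U$ about the stable equilibrium, the equation
$$b\cdot\nabla\Phi+\tfrac12a\nabla\Phi\cdot\nabla\Phi=0$$
has a smooth solution with $\nabla^2\Phi>0$ and minimum value $0$ at the equilibrium. The graph of $\nabla\Phi$ is the local unstable manifold of the associated Hamiltonian flow [18].

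Put $v=b+a\nabla\Phi$. Since $v\cdot\nabla\Phi=\frac12a\nabla\Phi\cdot\nabla\Phi$, we have $|v|^2\gtrsim|\nabla\Phi|^2\asymp\Phi$. Fix $t_0>0$ such that $\{\Phi\le4t_0\}$ is compact in $U$.

For a bounded smooth function $\chi$ vanishing on $[3t_0,\infty)$, define
$$g=\varepsilon^{-1}\int_{-\infty}^\Phi\chi(r)e^{r/\varepsilon}\,dr,$$
extended by a constant outside $U$. The equation for $\Phi$ gives
$$
Lg=\tfrac12e^{\Phi/\varepsilon}\big(\chi(\Phi)\,a:\nabla^2\Phi+\chi'(\Phi)\,a\nabla\Phi\cdot\nabla\Phi\big).
$$
Let $I(t)=\pi(e^{\Phi/\varepsilon};\Phi\le t)$. Letting $\chi$ approach $1_{(-\infty,t]}$ in the identity $\pi(Lg)=0$ gives $tI'(t)\asymp I(t)$, uniformly in $\varepsilon$. Hence
$$I_*:=I(2t_0)\asymp I(t_0/2)-I(t_0/4).$$
By (F4), $I_*\ge e^{-C/\varepsilon}$.

Now fix a nonincreasing $\chi$ equal to $1$ on $(-\infty,t_0/2]$ and to $0$ on $[t_0,\infty)$. Then $\pi(|Lg|)=2\pi((Lg)_+)\lesssim I_*$. On $U$ we can write $g=\psi e^{\Phi/\varepsilon}$, where
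$$\psi=\int_0^\infty\chi(\Phi-\varepsilon r)e^{-r}\,dr .$$
This function is nonnegative, has uniformly bounded derivatives, and equals $1$ on $\{\Phi\le t_0/2\}$.

Let $0\le\zeta\le1$ be a smooth cutoff supported in $U$ and equal to $1$ on $\{\Phi\le3t_0\}$. For $z$ with $\Phi(z)\le2t_0$, put
$$\tilde Y=z+hv(z)+\sqrt{\varepsilon h}\,\sigma(z)\xi_0,\qquad R(y)=\Phi(y)-\Phi(z)-\nabla\Phi(z)\cdot(y-z).$$
Tilt the Gaussian step by $\exp(\nabla\Phi(z)\cdot(y-z)/\varepsilon)$. By the equation for $\Phi$, this factor has mean one. Therefore
$$
Qg(z)\ge e^{\Phi(z)/\varepsilon}\,\mathbb E\big[\zeta\psi e^{R/\varepsilon}\big](\tilde Y)\ge e^{\Phi(z)/\varepsilon}\,\mathbb E\big[\zeta\psi(1+R/\varepsilon)\big](\tilde Y).
$$
The increment $\tilde Y-z$ has mean $hv$ and second moment $\varepsilon ha+h^2v\otimes v$. Its third and fourth moments are $O(h^2(\varepsilon+h))$. Taylor expansion of $\zeta\psi$ and $\zeta\psi R$, with fourth-order remainders, gives
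$$
L_hg\ge Lg+\frac h\varepsilon\,e^{\Phi/\varepsilon}\Big(\tfrac12\psi\,v\cdot\nabla^2\Phi\,v-C(\varepsilon+h)\Big)\quad\text{on }\{\Phi\le2t_0\}.
$$
At every other point, $g$ is constant on a ball of fixed radius. There $Lg=0$ and, for small $h$,
$$L_hg\ge-Ch^{-1}e^{t_0/\varepsilon-c/(\varepsilon h)}\ge-hI_* .$$

Let $\kappa=\sup|\pi_h/\pi-1|$. If $\kappa\le\frac12$, integration against $\pi_h$ gives
$$0=\pi_h(L_hg)\ge-C\kappa I_*+\frac h\varepsilon\big(c-C(\varepsilon+h)\big)I_* .$$
Hence either $\kappa>\frac12$ or $\kappa\gtrsim h/\varepsilon$. ∎

## 7. Proof of Theorem 3

Straight paths show that $V$ and $V_h$ are uniformly bounded. Let $b_h=b-hF$ be the modified field of backward error analysis. Its flow $\vartheta_t$ satisfies $\vartheta_h(z)=z+hb(z)+O(h^3)$. For a path $\phi$, write $v=\dot\phi-b(\phi)$ and $\rho=\rho(\phi)$. We use three observations.

*Lyapunov bound.* Since $\frac d{dt}\Gamma(\phi)\le-\rho^2+C\rho|v|$, every arc satisfies
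$$\int\rho^2\,dt\lesssim1+\int|v|^2\,dt. \tag{16}$$

*Conjugation.* Put $\psi=\phi-hw(\phi)$, and change time by $ds=(1-h\alpha(\phi))\,dt$. This operation is invertible for small $h$. By (14),
$$
\tilde v:=\frac{d\psi}{ds}-b_h(\psi)=v+O\big(h(|v|+\rho+h)\big). \tag{17}
$$

*Removing loops.* Follow a path until it first meets the closed $h$-neighbourhood of some $\Lambda_j$. Replace the arc up to its last visit to that neighbourhood by an orbit segment plus an affine correction of size $O(h)$. The new arc can be chosen with duration $\asymp1$ and $|v|\lesssim h$. Then continue along the path. After at most $p$ replacements, all retained arcs lie in $\{\rho\ge h\}$. The inserted arcs have total action $O(h^2)$.

**Upper bound on $V_h$.** Take $\phi$ with action at most $V+h$. We may assume that its speed is bounded, since slowing down to speed $1+\max_z|b(z)|_z$ wherever $|\dot\phi|_\phi$ exceeds this value decreases the action. After removing loops, (16) gives $\int(\rho^2+h^2)\,dt\lesssim1$.

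Conjugate, and put $x_n=\psi(nh)$. With averages taken over $[nh,(n+1)h]$, Taylor's formula gives
$$\frac{x_{n+1}-x_n}h-b(x_n)=\operatorname{avg}\tilde v+O\big(h\operatorname{avg}|\tilde v|+h^2\big).$$
By Jensen's inequality and (17), the discrete action exceeds the action of $\phi$ by at most
$$Ch\int(|v|^2+\rho^2+h^2)\,dt\lesssim h .$$
The endpoints are displaced by $O(h)$. One extra step at each end corrects this at cost $O(h)$. Hence $V_h\le V+Ch$.

**Upper bound on $V$.** Take a discrete path with action at most $V_h+h$. For a large fixed $k$, splitting any step longer than a large multiple of $h$ into $k$ equal steps decreases the action. So we may assume $|x_{n+1}-x_n|\lesssim h$.

Put $v_n=(x_{n+1}-x_n)/h-b(x_n)$, and interpolate by
$$\psi(nh+s)=\vartheta_s(x_n)+\frac sh\big(x_{n+1}-\vartheta_h(x_n)\big),\qquad0\le s\le h .$$
Then $\tilde v=v_n+O(h|v_n|+h^2)$. Undoing the conjugation gives a path $\phi$ that satisfies, on its $n$th piece,
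$$|v|_\phi^2\le(1+Ch)|v_n|_{x_n}^2+Ch(\rho^2+h^2).$$
Remove loops. On the retained arcs $h\le\rho$, so (16) gives $\int\rho^2\lesssim1+h\int\rho^2$ there, and hence $\int\rho^2\lesssim1$. The resulting path therefore has action at most $V_h+Ch$. Segments of duration $h$ correct its endpoints at cost $O(h)$. Hence $V\le V_h+Ch$. ∎
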